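# How Many Observations Does the Data Assimilation Path Integral Need? A Sharp Law for the Lorenz96 Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The state and parameters of a partially observed dynamical system can be estimated from the moments of a path integral. Quinn and Abarbanel evaluated this integral numerically for the $D$-site Lorenz96 model and found that about $0.4D$ variables had to be observed. We determine the number required by the integral itself, for a fixed assimilation window, a random initial state and unknown forcing. Let $R$ be the smaller of the measurement and model precisions, and define $r$ by $r^{2r}=R$. As $R\to\infty$, uniformly in $D$, the data resolve $r$ sites on one side of an observed block and $2r$ on the other. Beyond this horizon the initial state keeps its prior distribution. With $L$ local instruments, each returning one number per observation time, the least possible normalized conditional variance is $(1-3rL/D)_++o(1)$. The critical number of instruments is therefore asymptotic to $\tfrac23D\log\log R/\log R$. It is attained by instruments that cycle through four adjacent sites, and within a factor of three by instruments fixed at single sites. We also find the exact exponent of the error at each unobserved site.

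## 1. Introduction

Measurements of an extended chaotic system usually reach only a small part of its state. The remaining variables and the parameters have to be inferred through a model. Before choosing an algorithm for this task, one would like to know how many instruments are needed, and how far better instruments can substitute for more of them.

Quinn and Abarbanel [1], building on [2], studied the first question by Monte Carlo evaluation of a path integral. For the Lorenz96 model with $D=20$, eight observed variables gave a well isolated minimum of the action and six did not. This agreed with a count of about $0.4D$ based on conditional Lyapunov exponents. Later numerical work improved the sampling [3] and showed that time-delayed measurements can reduce the count considerably [4].

Two kinds of rigorous result are known for this model. Law, Sanz-Alonso, Shukla and Stuart [5] proved accuracy over arbitrarily long times when two thirds of the sites are observed; see also [6]. Paulin, Jasra, Crisan and Beskos [7,8], whose work is closest to ours, showed that three adjacent sites suffice for almost every initial state as the noise vanishes. They assume known forcing and no model error, and $D$ is held fixed. Their results thus leave open how precise the three instruments must be on a large ring. The loss of accuracy in sparsely observed nonlinear networks has been examined numerically in [9,10], and related bounds for linear networks are in [11].

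We give matching upper and lower bounds that hold for all $D$ at once. They show that no positive fraction of observed sites is intrinsically required, and that the required fraction falls like $\log\log R/\log R$ with the precision $R$. To our knowledge this is the first sharp relation between noise and the number of observations for the Lorenz96 model.

## 2. The Path Integral

The state $x=(x_a)$ lives on a ring of $D\ge4$ sites. During the window $0\le t\le T$ it satisfies

$$
dx_a=(b_a(x)+f)\,dt+\varepsilon\,dW_a. \tag{1}
$$

Here $f$ is an unknown constant, and the independent Brownian motions $W_a$ represent model error. At times $t_n=n\Delta t$, $n=0,\dots,m$, with $m\Delta t=T$, we read the sites in a prescribed set $S_n$:

$$
y_a(n)=x_a(t_n)+R_m^{-1/2}\xi_a(n),\qquad a\in S_n.
$$

The $\xi_a(n)$ are independent standard Gaussians. We call $(S_n)$ the *network*, assume $S=\bigcup_nS_n$ is nonempty, and write $Y$ for all the readings.

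Given $Y$, the path $X=(x(t_0),\dots,x(t_m),f)$ has weight $\exp[-A_0(X,Y)]$, where

$$
A_0=\frac{R_m}{2}\sum_{n=0}^m\sum_{a\in S_n}\bigl(y_a(n)-x_a(t_n)\bigr)^2-\sum_{n=0}^{m-1}\log P\bigl(x(t_{n+1})\mid x(t_n),f\bigr)-\log P(x(0),f).
$$

We keep the exact transition probability of (1), which is a delta function when $\varepsilon=0$. The calculations in [1] use a trapezoidal approximation to it.

Since the conditional mean minimizes the mean square error, any estimator gives an upper bound on the expected conditional variance. Conversely, pairs of paths that the data cannot distinguish give lower bounds. We shall find both.

## 3. Assumptions on the Terms of $A_0$

The initial values $x_a(0)$ are independent, with a common density $p\le p_{\max}$ supported in $[-M,M]$. The uniform density is an example. The forcing is independent of them and has any distribution on $[-M,M]$.

The model precision per time step, in the notation of [1], is $R_f=1/(\varepsilon^2\Delta t)$. We allow $R_f=\infty$. Define the *precision* $R$, the noise level $\sigma$ and the *horizon* $r>1$ by

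$$
R=\min\Bigl(\frac{R_m}{\Delta t},\,R_f\Delta t\Bigr),\qquad
\sigma=R^{-1/2}=\max\Bigl(\sqrt{\Delta t/R_m},\,\varepsilon\Bigr)=r^{-r}.
$$

Thus $r\sim\log R/(2\log\log R)$. We assume that, for some fixed $\gamma>0$,

$$
\Delta t\le r^{-1-\gamma}. \tag{2}
$$

This asks for only a power of $\log R$ observation times. Much denser sampling is allowed, so $R_m$ itself need not be large.

Throughout, $T,M,p,\gamma$ are fixed and $R\to\infty$. Constants $C,c$ and terms $o(\cdot)$ are uniform in everything else, including $D$, the network, the site, the time and the ratio $R_m/R_f$. We write $u_+=\max(u,0)$. The notation $Z\prec\zeta$ means

$$
\mathbb P\bigl(Z>r^{\theta r}\zeta\bigr)=o(1)\quad\text{for every fixed }\theta>0.
$$

This relation absorbs factors $r^{o(r)}$, such as $\exp(Cr\sqrt{\log r})$.

## 4. Analysis of the Path Integral for the Lorenz96 Model

We now take

$$
b_a(x)=x_{a-1}(x_{a+1}-x_{a-2})-x_a.
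$$

The quadratic term conserves $\sum x_a^2$, so solutions of (1) exist for all positive times. We write $z(t)$ for the solution with the same initial state and forcing as $x(t)$, but with $\varepsilon=0$.

Site $k$ enters the equations of sites $k-1$, $k+1$ and $k+2$. Let $\delta(k,j)$ be the least number of such steps leading from $k$ to $j$. On $\mathbb Z$ it equals $k-j$ for $k\ge j$ and $\lceil(j-k)/2\rceil$ for $k\le j$. It obeys the triangle inequality. On the ring, with $|k-j|$ the usual distance, $|k-j|/2\le\delta(k,j)\le|k-j|$. The distance from site $j$ to the network is

$$
d_j=\min_{s\in S}\delta(j,s).
$$

### 4.1 How Many Instruments Does a Given Precision Require?

A *fixed instrument* reads the same site at every $t_n$. A *scanning instrument* reads four adjacent sites in rotation. Each returns one number per observation time.

Call a network *regular* if:

- each site of $S$ is read at all $n$ in some residue class modulo 4;
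- $S$ is a union of triples of adjacent sites, which may overlap;
- $S$ contains four adjacent sites somewhere.

We compare the average conditional variance with the variance that remains when only the forcing is known:

$$
V(t)=\frac1D\sum_a\mathbb E\operatorname{Var}(x_a(t)\mid Y),\qquad
v(t)=\mathbb E\operatorname{Var}(z_a(t)\mid f).
$$

By symmetry $v(t)$ does not depend on $a$. We shall see that $c\le v(t)\le C$.

**Theorem 1.** *The following hold uniformly in $D\ge4$ and $0\le t\le T$.*

*(a) If $S$ is covered by $L$ blocks of at most four adjacent sites, then*

$$
V(t)/v(t)\ge(1-3rL/D)_+-o(1).
$$

*In particular this holds for every placement of $L$ fixed or scanning instruments.*

*(b) For $L$ evenly spaced scanning instruments, $1\le L\le D/4$,*

$$
V(t)/v(t)=(1-3rL/D)_++o(1).
$$

*(c) The equality in (b) also holds for $3L+1$ fixed instruments forming $L$ evenly spaced triples, one of them extended by a fourth site.*

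Evenly spaced means that the blocks begin at the sites $\lfloor iD/L\rfloor$. The normalized variance thus falls linearly with the number of scanning instruments, and reaches zero at

$$
L_c=\frac D{3r}\sim\frac23\,D\,\frac{\log\log R}{\log R}. \tag{3}
$$

For fixed instruments and $D/r\to\infty$, the critical number lies between $(1-o(1))L_c$ and $(3+o(1))L_c$.

The next result describes individual sites. Let $(x',f')$ be drawn from $\exp[-A_0]$, independently of the true path given $Y$. This is the output of an exact Monte Carlo sampler.

**Theorem 2.** *(a) For a regular network and any site $j$,*

$$
|f'-f|\prec r^{-r},\qquad \max_n|x'_j(t_n)-x_j(t_n)|\prec r^{-(r-d_j)_+}.
$$

*(b) For any network, any $j\notin S$, any possibly randomized estimator $\hat x_j$ and any fixed $\theta>0$,*

$$
\mathbb P\bigl(|\hat x_j-x_j(0)|\le r^{-(r-d_j)_+-\theta r}\bigr)=o(1).
$$

A sampled path is itself a randomized estimator. So at each unobserved site of a regular network, its maximal error is $\sigma^{(1-d_j/r)_++o(1)}$ in probability.

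### 4.2 Locality of the Dynamics

We first need bounds that do not depend on $D$. We use local energies and iteration, in the manner of the classical propagation estimates for lattices [12,13].

**Lemma 1.** *Let $K=3(M^2+1)$ and $B=80K$. If $|f|\le M$, $\max_a|x_a(0)|\le M$ and $0<\varepsilon\le1$, then for every site $j$ and every $\lambda\ge B$,*

$$
\mathbb P\Bigl(\max_{t\le T}|x_j(t)|>\lambda\Bigr)\le\exp\Bigl(-\frac{\lambda^2}{32e^T\varepsilon^2}\Bigr).
$$

*If $\varepsilon=0$, then $|x_j(t)|\le B$ for all $t\ge0$.*

*Proof.* Put $s=\lambda^2/(4K)\ge1600K$, $w_k=(1+|k-j|/s)^{-1}$ and $H=\sum_kw_k^2x_k^2$. Then $\sum w_k^2\le3s$ and $H(0)\le Ks$. Also

$$
|w_k^2-w_{k+1}^2|\le\frac{(w_k+w_{k+1})w_kw_{k+1}}s\le\frac5s\,w_{k-1}w_kw_{k+1}.
$$

Summation by parts and Hölder's inequality give

$$
\sum_kw_k^2x_kx_{k-1}(x_{k+1}-x_{k-2})=\sum_k(w_k^2-w_{k+1}^2)x_{k-1}x_kx_{k+1}\le\frac5sH^{3/2}.
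$$

By Itô's formula and $2fx_k\le x_k^2+M^2$, the drift of $H$ is at most $10H^{3/2}/s-H+Ks$. Until $H$ reaches $4Ks$, this is at most $-H/2+Ks$. Up to that time,

$$
H(t)\le2Ks+e^{-t/2}\mathcal M(t),\qquad
\mathcal M(t)=2\varepsilon\int_0^te^{t'/2}\sum_kw_k^2x_k\,dW_k(t').
$$

The stopped martingale $\mathcal M$ has quadratic variation at most $16\varepsilon^2e^TKs$. For $H$ to reach $4Ks=\lambda^2$, it must reach $2Ks$. The exponential martingale inequality bounds this probability by $\exp(-Ks/(8e^T\varepsilon^2))$, and the event is impossible when $\varepsilon=0$. Finally, $x_j^2\le H$. ∎

Set $\kappa=4B+1$ and $\Lambda=e^{\kappa Tr}=r^{o(r)}$. When the variables involved are bounded by $B$,

$$
|b_a(x)-b_a(\bar x)|\le\kappa\max_{\delta(k,a)\le1}|x_k-\bar x_k|. \tag{4}
$$

**Lemma 2.** *Let $x,\bar x$ satisfy (1) at the sites with $\delta(k,j)<n$, with parameters $(f,\varepsilon)$ and $(\bar f,\bar\varepsilon)$ and the same $W$. Suppose both are bounded by $B$ on $[0,T]$ at the sites with $\delta(k,j)\le n$. Put*

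$$
\alpha_k=|x_k(0)-\bar x_k(0)|+T|f-\bar f|+|\varepsilon-\bar\varepsilon|\max_{t\le T}|W_k(t)|.
$$

*Then, on the ring or on $\mathbb Z$,*

$$
\max_{t\le T}|x_j-\bar x_j|\le\Lambda\max\Bigl\{\max_{\delta(k,j)<n}r^{-\delta(k,j)}\alpha_k,\ 2Br^{-n}\Bigr\}.
$$

*Proof.* Let $A$ be the outer maximum on the right, and let $e_i(t)=\max_{\delta(k,j)\le i}|x_k(t)-\bar x_k(t)|$. By (4), $e_i(t)\le r^iA+\kappa\int_0^te_{i+1}$ for $i<n$, while $e_n\le r^nA$. Iteration gives $e_0(t)\le A\sum_{i=0}^n(\kappa rt)^i/i!$. ∎

Apply this to $x$ and $z$ with $n=\lceil r\rceil$. Only $O(r)$ sites are involved. With probability $1-o(1)$, all of them satisfy $|x_k|\le B$ and $|W_k|\le r$ on $[0,T]$. Since $\varepsilon\le\sigma$, we obtain

$$
\max_{t\le T}|x_j-z_j|\prec\sigma,\qquad \mathbb E\max_{t\le T}|x_j-z_j|^2=o(1). \tag{5}
$$

The second statement follows from the first and the tail bound of Lemma 1.

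### 4.3 Estimation within the Horizon

Assume the network is regular. The noise-free equations can be written as

$$
q_a:=z_{a+1}-z_{a-2}=\frac{\dot z_a+z_a-f}{z_{a-1}}. \tag{6}
$$

Given $f$, three adjacent histories therefore determine their neighbors. This identity underlies the result of [7]. We must use it about $3r$ times, although each use differentiates an error and divides by a function that may vanish.

We handle both problems in complex time. Derivatives are estimated on shrinking discs, as in the abstract Cauchy–Kowalevski theorem [14]. Divisions are performed only on the boundary circles.

Picard iteration in the maximum norm gives $\tau_0>0$, depending only on $M$, such that every $z_a$ is holomorphic near $|t|\le\tau_0$ and bounded there by $B$. For $g=\sum_{k\ge0}g_kt^k$, let

$$
\|g\|_\rho^2=\sum_k|g_k|^2\rho^{2k},
$$

the mean of $|g|^2$ on $|t|=\rho$. For $0<h<\rho$, the inequality $kh(\rho-h)^{k-1}\le\rho^k$ gives

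$$
\|\dot g\|_{\rho-h}\le\|g\|_\rho/h. \tag{7}
$$

We also need an averaged form of the classical minimum modulus estimate.

**Lemma 3.** *Let $g$ be holomorphic near $|t|\le\tau_0$, with $|g|\le B$ on that disc and $g(0)\ne0$. Let $\rho$ be uniform on an interval of length $w$ in $(0,\tau_0/4]$. Then*

$$
\mathbb E\log\frac B{\min_{|t|=\rho}|g(t)|}\le C\log\frac{\tau_0}w\,\log\frac B{|g(0)|}.
$$

*Proof.* Rescale so that $B=\tau_0=1$, and put $A=-\log|g(0)|$. Let $\zeta_1,\dots,\zeta_n$ be the zeros in $|t|\le1/2$, and write

$$
g(t)=g_1(t)\prod_{i=1}^n\frac{t-\zeta_i}{1-\bar\zeta_it}.
$$

The maximum principle gives $|g_1|\le1$. Since $|g(0)|\le2^{-n}|g_1(0)|$, we have $n\le A/\log2$ and $-\log|g_1(0)|\le A$. Harnack's inequality in $|t|<1/2$ then gives $-\log|g_1|\le3A$ on $|t|\le1/4$.

On $|t|=\rho$, the $i$th factor has modulus at least $|\rho-|\zeta_i||/2$. The mean of $\log(2/|\rho-|\zeta_i||)$ is at most $1+\log(4/w)$. Summing these contributions proves the lemma. ∎

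#### 4.3.1 The Observed Sites and the Forcing

Put $\tau=e^{-\sqrt{\log r}}$ and $N=\lceil2r\sqrt{\log r}\,\rceil$. For each $s\in S$ we construct a polynomial $\hat z_s$ with

$$
\|\hat z_s-z_s\|_\tau\prec\sigma. \tag{8}
$$

Let $J=\lfloor\tau/(4N\Delta t)\rfloor$. By (2), for large $r$ we have $J\ge\tau/(8N\Delta t)\ge1$. Take the first $NJ$ readings of site $s$ in its residue class. Their times lie in $[0,\tau]$. Split them into $J$ interlaced progressions of $N$ times, each with spacing $4J\Delta t\ge\tau/(2N)$. Interpolate the readings of each progression by a polynomial of degree $N-1$, and let $\hat z_s$ be the average of these polynomials.

For $|t|\le\tau$, the moduli of the Lagrange basis polynomials of one progression sum to at most

$$
\sum_{i=0}^{N-1}\frac{(2\tau)^{N-1}}{(\tau/2N)^{N-1}\,i!\,(N-1-i)!}=\frac{(8N)^{N-1}}{(N-1)!}\le(8e)^N=r^{o(r)}.
$$

The error in (8) has three parts.

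1. By Hermite's remainder formula on $|t|=\tau_0$, the error of interpolating $z_s$ itself is at most $2B(4\tau/\tau_0)^N\le\sigma^2r^{o(r)}$.
2. Model error contributes at most $(8e)^N\max_{t\le T}|x_s-z_s|\prec\sigma$, by (5).
3. The measurement errors are independent and centered. Their contribution has expected squared norm at most $(8e)^{2N}/(JR_m)\le(8e)^{2N}(8N/\tau)\sigma^2=\sigma^2r^{o(r)}$.

Markov's inequality now gives (8).

At four adjacent observed sites, put

$$
\hat f=\bigl[\dot{\hat z}_a+\hat z_a-\hat z_{a-1}(\hat z_{a+1}-\hat z_{a-2})\bigr]_{t=0},
$$

truncated to $[-M,M]$. Since $|g(0)|\le\|g\|_\tau$ and $|\dot g(0)|\le\|g\|_\tau/\tau$,

$$
|\hat f-f|\prec\sigma. \tag{9}
$$

#### 4.3.2 The Unobserved Sites

Extend $z$ periodically to $\mathbb Z$ and label an observed triple $\{-1,0,1\}$. Let $\ell(k)$ be the $\delta$-distance on $\mathbb Z$ from $k$ to this triple. For $n\ge1$, the sites with $\ell(k)=n$ are $n+1$, $-2n$ and $-2n-1$.

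Put $n_*=\lceil r\rceil$ and $h=\tau/(3n_*)$. Draw $U$ uniformly from $[0,1]$, independently of everything else, and set

$$
\rho_n=\frac{(2+U)\tau}3-nh,\qquad0\le n\le n_*.
$$

Each $\rho_n$ is uniform on an interval of length $\tau/3$ in $[\tau/3,\tau]$.

At stage $n$ we estimate $q_a$ on the circle $|t|=\rho_n$ by

$$
\hat q_a=\Pi\,\chi\Bigl(\frac{\dot{\hat z}_a+\hat z_a-\hat f}{\hat z_{a-1}}\Bigr).
$$

Here $\chi$ is the nearest point map onto the complex disc of radius $2B$, with value $0$ where the denominator vanishes. The orthogonal projection $\Pi$ deletes negative Fourier modes, so $\hat q_a$ extends holomorphically inside the circle. We then define, in this order,

$$
\hat z_{n+1}=\hat z_{n-2}+\hat q_n,\qquad
\hat z_{-2n}=\hat z_{3-2n}-\hat q_{2-2n},\qquad
\hat z_{-2n-1}=\hat z_{2-2n}-\hat q_{1-2n}. \tag{10}
$$

To bound the error, note that complex numbers with $g=qu$, $|q|\le2B$ and $u\ne0$ satisfy

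$$
|\chi(\hat g/\hat u)-q|\le\frac{2|\hat g-g|+8B|\hat u-u|}{|u|}.
$$

If $|\hat u-u|\ge|u|/2$, this holds because the left side is at most $4B$. Otherwise $|\hat u|\ge|u|/2$. It then follows from $\hat g/\hat u-q=(\hat g-g-q(\hat u-u))/\hat u$, since $\chi$ fixes $q$ and does not increase distances.

Let $\mu_{a,n}=B^{-1}\min_{|t|=\rho_n}|z_a(t)|$, which lies in $(0,1]$ almost surely. Using $\Pi q_a=q_a$ and (7), we obtain

$$
\|\hat q_a-q_a\|_{\rho_n}\le\frac C{\mu_{a-1,n}}\Bigl(\frac1h\|\hat z_a-z_a\|_{\rho_{n-1}}+|\hat f-f|+\|\hat z_{a-1}-z_{a-1}\|_{\rho_n}\Bigr). \tag{11}
$$

The functions differentiated in (10) have indices $n$, $2-2n$ and $1-2n$. All three were available before stage $n$. The new function $\hat z_{-2n}$ enters the third formula only as a divisor. Consequently a whole stage, which gains three sites, costs just one factor $1/h$. Precisely, for

$$
\mathcal E_n=\max\Bigl\{|\hat f-f|,\ \max_{\ell(k)\le n}\|\hat z_k-z_k\|_{\rho_n}\Bigr\},
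$$

three applications of (11) give

$$
\mathcal E_n\le\frac{C\,\mathcal E_{n-1}}{h\,\mu_{n-1,n}\,\mu_{1-2n,n}\,\mu_{-2n,n}}.
$$

Hence, simultaneously for $n\le n_*$,

$$
\mathcal E_n\le r^n(C/\tau)^{n_*}e^G\mathcal E_0,\qquad
G=-\sum_{i=1}^{n_*}\log\bigl(\mu_{i-1,i}\,\mu_{1-2i,i}\,\mu_{-2i,i}\bigr)\ge0.
$$

Because $p$ is bounded,

$$
\mathbb E\log\bigl(B/|z_a(0)|\bigr)\le C. \tag{12}
$$

Lemma 3 therefore gives $\mathbb EG\le Cr\sqrt{\log r}$. No independence between sites is used here. Markov's inequality yields $e^G\prec1$. Moreover $(C/\tau)^{n_*}=r^{o(r)}$, and $\mathcal E_0\prec\sigma$ by (8) and (9).

For $\ell(k)\le n_*$, let $\hat u_k$ be $\operatorname{Re}\hat z_k(0)$ truncated to $[-M,M]$. For all other $k$ put $\hat u_k=0$; these sites have $r^{-\ell(k)}\le\sigma$. We have proved

$$
\sup_{k\in\mathbb Z}r^{-\ell(k)}|\hat u_k-x_k(0)|\prec\sigma. \tag{13}
$$

#### 4.3.3 Prediction across the Window

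Given a site $j$, choose the triple and the representative of $j$ in $\mathbb Z$ so that $\ell(j)=d_j$. Place the interval $\{k:\delta(k,j)\le n_*\}$ in a longer auxiliary ring. Solve the noise-free equations there with forcing $\hat f$, starting from $\hat u_k$ on the interval and from zero elsewhere. Call the solution $\hat x$. By Lemma 1 it is bounded by $B$.

Compare $\hat x$ with $z$ by Lemma 2. Since $\ell(k)\le\delta(k,j)+d_j$, equations (5), (9) and (13) give

$$
\max_{t\le T}|\hat x_j(t)-x_j(t)|\prec r^{-(r-d_j)_+}. \tag{14}
$$

For $d_j\ge r$ this needs only Lemma 1.

A path drawn from $\exp[-A_0]$ has the same joint law with $(Y,U)$ as the true path. So (9) and (14) also hold for $(x',f')$ at the times $t_n$. The triangle inequality proves Theorem 2(a). ∎

### 4.4 Limits on the Information in the Observations

The network is now arbitrary. We write TV for total variation distance.

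**Lemma 4.** *Let $Q$ be an arc of at most $r$ sites. Suppose $d_k\ge n$ for all $k\in Q$, where $n$ is an integer with $1\le n\le2r$. Let $u,\bar u\in[-M,M]^D$ agree outside $Q$ and differ by at most $\eta\le2M$ at each site of $Q$. For any common forcing in $[-M,M]$, the laws of $Y$ from these two initial states satisfy*

$$
\mathrm{TV}\le\eta\,r^{\,r-n+o(r)}+o(1).
$$

*Proof.* Let $x,\bar x$ start from $u,\bar u$ with the same $W$. Write $\delta(Q,k)=\min_{i\in Q}\delta(i,k)$. This changes by at most one between neighboring sites, and takes each positive value at most three times.

Suppose first that $\varepsilon>0$. Put $n_\varepsilon=\lceil\log(1/\varepsilon)\rceil\ge r\log r$. For large $r$ we have $n\le n_\varepsilon$ and

$$
2B\Lambda r^{3-n_\varepsilon}\le\varepsilon^2. \tag{15}
$$

Let $\Omega$ be the event that both solutions stay bounded by $B$ at all sites within ring distance $5n_\varepsilon$ of $Q$. By Lemma 1, $\mathbb P(\Omega^c)\le Cn_\varepsilon e^{-c/\varepsilon^2}=o(1)$. On $\Omega$, Lemma 2 with depth $n_\varepsilon$ gives

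$$
\max_{t\le T}|x_k-\bar x_k|\le\eta\Lambda r^{-\delta(Q,k)}+\varepsilon^2\qquad\text{if }\delta(Q,k)\le n_\varepsilon+3. \tag{16}
$$

*Joining the two paths.* Let $n_1=n$ if $\sigma=\varepsilon$, and $n_1=n_\varepsilon$ if $\sigma>\varepsilon$. The set $I=\{k:\delta(Q,k)<n_1\}$ contains $Q$ and is an arc or the whole ring. Define $\tilde x=\bar x$ on $I$ and $\tilde x=x$ elsewhere. Then $\tilde x(0)=\bar u$, and $\tilde x$ solves (1) with the additional adapted drift

$$
\nu_a=\begin{cases}b_a(\bar x)-b_a(\tilde x),&a\in I,\\ b_a(x)-b_a(\tilde x),&a\notin I.\end{cases}
$$

This vanishes unless $\{a-2,\dots,a+1\}$ meets both $I$ and its complement. There are at most six such $a$, and the sites $k$ involved have $|\delta(Q,k)-n_1|\le3$. By (4) and (16), on $\Omega$,

$$
\frac1\varepsilon\Bigl(\int_0^T|\nu|^2dt\Bigr)^{1/2}\le A:=\frac C\varepsilon\bigl(\eta\Lambda r^{3-n_1}+\varepsilon^2\bigr).
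$$

We absorb this drift into the model error by a standard change of measure; compare [15]. Stop $\nu$ when $\varepsilon^{-2}\int|\nu|^2dt$ reaches $A^2$. By Girsanov's theorem, the law of $W+\varepsilon^{-1}\int\nu\,dt$ then has relative entropy at most $A^2/2$ with respect to Wiener measure. The solution of (1) is a function of its driving path, and stopping changes nothing on $\Omega$. Pinsker's inequality gives

$$
\mathrm{TV}(\operatorname{law}\tilde x,\operatorname{law}\bar x)\le A/2+o(1).
$$

The same bound holds for the data generated from these two paths. It remains to compare the data from $\tilde x$ with the data from $x$.

*Case $\sigma=\varepsilon$.* Here $A\le\eta r^{r-n+o(r)}+o(1)$. The arc $I$ misses $S$, so $x$ and $\tilde x$ generate identical data.

*Case $\sigma>\varepsilon$.* Here $A=o(1)$ by (15), and $(m+1)R_m\le2T/\sigma^2$. Given $W$, the two data vectors are Gaussian with covariance $R_m^{-1}$ times the identity. Every observed site has $\delta(Q,s)\ge n$. So on $\Omega$, by (16), their distance in total variation is at most

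$$
C\sqrt{(m+1)R_m}\sum_{s\in S\cap I}\max_{t\le T}|x_s-\bar x_s|
\le\frac C\sigma\bigl(\eta\Lambda r^{-n}+n_\varepsilon\varepsilon^2\bigr). \tag{17}
$$

Since $n_\varepsilon\varepsilon^2/\sigma\le n_\varepsilon\varepsilon=o(1)$, this is the required bound.

If $\varepsilon=0$, let the depth in Lemma 2 tend to infinity. Then (16) holds at every site without the term $\varepsilon^2$, and (17) applies directly, without its last term, with $I$ the whole ring. ∎

*Proof of Theorem 2(b).* Put $\eta=r^{-(r-d_j)_+-\theta r/2}$ and $\eta'=\eta r^{-\theta r/2}$. Condition on $f$ and on all initial values except $x_j(0)=u$, and write $\mathbb P_u$ for the resulting law. Apply Lemma 4 with $Q=\{j\}$ and $n=\min(d_j,\lceil r\rceil)$. Values of $u$ within $\eta$ of each other give data laws within some $\beta=o(1)$.

Divide $[-M,M]$ into at most $4M/\eta$ intervals $I_i$ of length at most $\eta$, and choose $u_i\in I_i$. Then

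$$
\int p(u)\,\mathbb P_u(|\hat x_j-u|\le\eta')\,du
\le\beta+p_{\max}\sum_i\mathbb E_{u_i}\int_{I_i}\mathbf 1_{\{|\hat x_j-u|\le\eta'\}}\,du
\le\beta+8Mp_{\max}\frac{\eta'}\eta.
$$

The right side is $o(1)$. ∎

### 4.5 Results for the Moments of $X$

#### 4.5.1 Conditional Variance

We now prove Theorem 1. Clearly $v(t)\le B^2$. For the lower bound on $v$, fix $f$ and let $\mathsf h$ denote differential entropy. The noise-free vector field has divergence $-D$, so $\mathsf h(z(t))=D(\mathsf h(p)-t)$. Subadditivity and symmetry give

$$
\mathsf h(z_a(t))\ge-\log p_{\max}-T. \tag{18}
$$

The Gaussian maximizes entropy at given variance, so $v(t)\ge e^{-2T}/(2\pi e\,p_{\max}^2)$.

Let $V_j$ be the least mean square error for estimating $z_j(t)$ from $Y$. By (5), it differs by $o(1)$ from $\mathbb E\operatorname{Var}(x_j(t)\mid Y)$. Fix $0<\theta<1/2$. We establish three bounds.

**(i) For a regular network, $V_j=o(1)$ if $d_j\le(1-\theta)r$.** This follows from (5) and (14), since $\hat x_j$ and $z_j$ are bounded. Averaging over $U$ can only reduce the mean square error.

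**(ii) For a regular network, $V_j\le v(t)+o(1)$ for all $j$.** Let $\psi(f)$ be the mean of $z_j(t)$ at forcing $f$. It is bounded by $B$, and Lemma 2 shows that it is Lipschitz with constant $T\Lambda$. By (9), the estimator $\psi(\hat f)$ has mean square error $v(t)+o(1)$.

**(iii) For any network, $V_j\ge v(t)-o(1)$ if $d_j\ge(1+\theta)r$.** Let $Q=\{k:|k-j|\le\theta r/2\}$. All its sites have $d_k\ge(1+\theta/2)r$. Let $\bar Y$ be data generated after replacing $x_Q(0)$ by an independent copy. By Lemma 4 with $\eta=2M$,

$$
\mathrm{TV}\bigl(\operatorname{law}(x_Q(0),f,Y),\ \operatorname{law}(x_Q(0),f,\bar Y)\bigr)=o(1). \tag{19}
$$

Let $g(x_Q(0),f)$ be the value of $z_j(t)$ obtained after setting the initial values outside $Q$ to zero. Lemma 2 gives $|g-z_j(t)|\le M\Lambda r^{-\theta r/4}=o(1)$. Given $f$, the variables $g$ and $\bar Y$ are independent. Hence every estimator $\phi$ bounded by $B$ satisfies

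$$
\mathbb E(\phi(Y)-z_j(t))^2=\mathbb E(\phi(\bar Y)-g)^2+o(1)\ge\mathbb E\operatorname{Var}(g\mid f)-o(1)=v(t)-o(1).
$$

The conditional mean of $z_j(t)$ is such an estimator, so (iii) follows.

It remains to count sites. Put $\lambda=3rL/D$. Under the hypothesis of part (a), at most $L(4+3(1+\theta)r)$ sites have $d_j<(1+\theta)r$. For large $r$, bound (iii) therefore applies to a fraction at least $(1-\lambda)_+-2\theta$ of the ring.

The networks in (b) and (c) are regular, and each gap between blocks has fewer than $D/L$ sites. Bound (i) applies to the first $\lfloor(1-\theta)r\rfloor$ and the last $2\lfloor(1-\theta)r\rfloor$ sites of each gap, and to the blocks themselves. The remaining fraction is at most

$$
\bigl(1-3\lfloor(1-\theta)r\rfloor L/D\bigr)_+\le(1-\lambda)_++2\theta,
$$

and there we use (ii). Letting $R\to\infty$ and then $\theta\to0$ proves Theorem 1. ∎

#### 4.5.2 Skewness and Kurtosis

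Suppose $d_j\ge(1+\theta)r$. Since $x_j(0)$ is independent of $\bar Y$, (19) shows that the conditional law of $x_j(0)$ given $Y$ tends to $p$ in expected total variation. Its support is bounded, so its skewness and kurtosis converge in probability to those of $p$. For a uniform prior the excess kurtosis tends to $-6/5$.

In [1], the degree of Gaussianity was related to the ratio $R_m/R_f$, and [8] proves a Gaussian limit at fixed $D$. Our conclusion holds for every ratio $R_m/R_f$. For a non-Gaussian prior, high precision can thus make the conditional distribution Gaussian only if every site lies within $(1+o(1))r$ of the network.

#### 4.5.3 Other Measurement Errors

Both theorems remain true if the $\xi_a(n)$ have any fixed density with mean zero, finite variance and finite Fisher information $\mathcal I$. The first term of $A_0$ is then changed accordingly. This includes the density proportional to $(1+\xi^2)^{-4}$ considered in [1].

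Indeed, Section 4.3.1 used only the first two moments. The only other use of Gaussianity was (17). Shifting the density by $s$ changes its square root by at most $|s|\sqrt{\mathcal I}/2$ in $L^2$. The squared Hellinger distance is subadditive over independent readings, and the Hellinger distance bounds total variation. So (17) holds with a different constant.

#### 4.5.4 Observations after a Spin-Up

Theorem 1 also holds for $T_0\le t\le T$ if the instruments start only at a grid time $T_0\le T/2$. The sites are then correlated when observation begins.

The lower bound already covers this network. For the upper bound, apply Section 4.3 from time $T_0$, with $B$ in place of $M$. Besides (5), that section needs only a bounded starting state and the logarithmic moment (12). Gibbs' inequality for the density $(4\sqrt{B|u|})^{-1}$ on $[-B,B]$, together with (18), supplies this moment:

$$
\mathbb E\log\frac B{|z_a(T_0)|}\le2\bigl(\log(4Bp_{\max})+T\bigr).
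$$

## 5. Discussion

On a fixed window, the number of observations required by the Lorenz96 path integral is governed by one length, the solution of $r^{2r}=R$. Each step away from the network costs a factor of about $r$ in accuracy, and gains one site on one side and two on the other. The estimator of Section 4.3 attains this rate without minimizing the action, and Section 4.4 shows that no method improves on it.

Formula (3) connects the two regimes studied earlier. At one end, any positive density of fixed instruments suffices on large rings, at a precision that does not depend on $D$. Neither $0.4$ nor $2/3$ is therefore a threshold for the information in the data. At the other end, a single scanning instrument can resolve the whole ring, and so can four adjacent fixed instruments. For both, the transition occurs at

$$
\log R\sim\tfrac23D\log D.
$$

This quantifies the price of using a bounded number of adjacent instruments, as in [7,8].

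The scope of these statements should be kept in mind. They are asymptotic, and our error terms decay slowly, so they do not predict the count at the modest precision of the experiments in [1]. They describe the distribution $\exp[-A_0]$ and do not bound the time a Metropolis chain needs to sample it. They concern random initial states and a fixed window, whereas [5] treats every trajectory in an absorbing ball for all time.

Two questions remain open. The first is whether isolated fixed instruments can attain the constant in (3), which would remove the factor of three in Theorem 1(c). The second is whether (12) holds for the natural measure on the attractor, uniformly in $D$. Apart from a bound on the coordinates, that is the only property of the initial distribution which the recovery estimate (14) uses.

## References

1. J. C. Quinn and H. D. I. Abarbanel, *State and parameter estimation using Monte Carlo evaluation of path integrals*, arXiv:0912.1581.
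2. H. D. I. Abarbanel, *Effective actions for statistical data assimilation*, Phys. Lett. A 373 (2009).
3. Z. Fang et al., *Precision annealing Monte Carlo methods for statistical data assimilation and machine learning*, arXiv:1907.03137.
4. D. Rey, M. Eldridge, U. Morone, H. D. I. Abarbanel, U. Parlitz and J. Schumann-Bischoff, *Using waveform information in nonlinear data assimilation*, Phys. Rev. E 90, 062916 (2014).
5. K. J. H. Law, D. Sanz-Alonso, A. Shukla and A. M. Stuart, *Filter accuracy for the Lorenz 96 model: fixed versus adaptive observation operators*, arXiv:1411.3113.
6. D. Sanz-Alonso and A. M. Stuart, *Long-time asymptotics of the filtering distribution for partially observed chaotic dynamical systems*, arXiv:1411.6510.
7. D. Paulin, A. Jasra, D. Crisan and A. Beskos, *On concentration properties of partially observed chaotic systems*, arXiv:1608.08348.
8. D. Paulin, A. Jasra, D. Crisan and A. Beskos, *Optimization based methods for partially observed chaotic systems*, arXiv:1702.02484.
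9. J. Guan, T. Berry and T. Sauer, *Limits on reconstruction of dynamical networks*, arXiv:1804.07395.
10. A. Haber, F. Molnar and A. E. Motter, *State observation and sensor selection for nonlinear networks*, arXiv:1706.05462.
11. F. Pasqualetti, S. Zampieri and F. Bullo, *Controllability metrics, limitations and algorithms for complex networks*, IEEE Trans. Control Netw. Syst. 1 (2014).
12. E. H. Lieb and D. W. Robinson, *The finite group velocity of quantum spin systems*, Commun. Math. Phys. 28 (1972).
13. P. Buttà and C. Marchioro, *Dynamics of infinite classical anharmonic crystals*, arXiv:1602.01294.
14. L. Nirenberg, *An abstract form of the nonlinear Cauchy–Kowalewski theorem*, J. Differential Geom. 6 (1972).
15. O. Butkovsky, A. Kulik and M. Scheutzow, *Generalized couplings and ergodic rates for SPDEs and other Markov models*, Ann. Appl. Probab. 30 (2020).
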